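# Exact bounds for divisible subdivisions in edge-weighted complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an integer $q\ge2$ and a graph $H$ with $n$ vertices and $m$ edges, let $s_q(H)$ be the least $f$ such that every $K_f$ with edge weights in $\mathbb Z_q$ contains a subdivision of $H$ whose subdivision paths all have weight zero. Hou and Wang proved that $s_q(H)\le(2q-1)m+2n-1+4q$ and asked whether the trivial lower bound $(q-1)m+n$ is always attained. We prove that it is attained whenever $qm\ge Cn$, where $C$ is an absolute constant. This determines $s_q(H)$ for every graph $H$ when $q$ is large, and for every $q$ when $H$ has large average degree. It also gives $s_q(H)=(q-1)m+O(n)$ uniformly in $q$. For subcubic graphs we prove equality for all but finitely many pairs $(q,H)$, which answers a question of Das, Draganić and Steiner apart from finitely many cases.

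## 1 Introduction

A *subdivision* of a graph $H$ arises by replacing the edges of $H$ with internally disjoint *subdivision paths*. The original vertices are its *branch vertices*. Large average degree forces a subdivision of any fixed graph [2, 9], even one whose paths have equal length [10]. Alon and Krivelevich [1] showed that divisibility conditions can be met in sparse graphs too: if $H$ is subcubic and $f$ is large, every $K_f$-minor contains a subdivision of $H$ with all path lengths divisible by $q$. Das, Draganić and Steiner [4] proved that $f=7mq+8n+14q$ suffices, where $n=|V(H)|$ and $m=|E(H)|$. They also raised the following problem.

**Problem 1.1** ([4]). Let $H$ be subcubic and $f=(q-1)m+n$. Must every subdivision of $K_f$ contain a subdivision of $H$ with all path lengths divisible by $q$?

Recording path lengths modulo $q$ turns a subdivision of $K_f$ into a weighting $\omega:E(K_f)\to\mathbb Z_q$. Call a subdivision of $H$ in a weighted $K_f$ *divisible* if each of its subdivision paths has total weight $0$. Let $s_q(H)$ be the least $f$ for which every weighting of $K_f$ contains one. The constant weighting $1$ shows that
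$$s_q(H)\ge N_q(H):=(q-1)m+n .$$
Hou and Wang [6] asked whether equality holds for all $q$ and $H$, which would settle Problem 1.1. To our knowledge, their bounds are the best previous ones.

**Theorem 1.2** ([6]).
1. If $H$ is 5-degenerate, then $s_2(H)=N_2(H)$.
2. If $H$ is a tree, then $s_q(H)=N_q(H)$.
3. For every $H$, $s_q(H)\le(2q-1)m+2n-1+4q$.
4. If $H$ is connected and $p$ is an odd prime, then $s_p(H)\le\frac{3p-1}2m-\frac{p-1}2n+\frac{p+1}2$.

In this paper, we determine $s_q(H)$ unless both $q$ and the average degree of $H$ are bounded.

**Theorem 1.3.** There is an absolute constant $C$ such that $s_q(H)=(q-1)m+n$ whenever $qm\ge Cn$. Moreover, for all $q\ge2$ and all $H$,
$$s_q(H)\le(q-1)m+n+\min\{qm,Cn\}.$$

The last bound is smaller than that of Theorem 1.2(3) for every $q$ and $H$. We deduce Theorem 1.3 from the next two results.

**Theorem 1.4.** There is $q_0$ such that $s_q(H)=N_q(H)$ for all $q\ge q_0$ and all graphs $H$.

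**Theorem 1.5.** For every $q\ge2$ there is $C_q$ such that $s_q(H)=N_q(H)$ whenever $m\ge C_qn$.

For Problem 1.1 we obtain the following.

**Theorem 1.6.** The equality $s_q(H)=N_q(H)$ holds for all but finitely many pairs $(q,H)$ with $H$ subcubic.

Connectors and restricted sets, defined below, come from [4, 6]. Comparing the order of a connector with its number of path weights, and using stabilizers to control the comparison, follows the work of Campbell, Gollin, Hendrey and Steiner [3] on zero-sum cycles.

Section 2 collects the tools. Section 3 proves Theorem 1.4, Section 4 proves Theorems 1.5 and 1.3, and Section 5 proves Theorem 1.6. We end with the cases that remain open.

## 2 Preliminaries

Throughout, $G$ is a complete graph with vertex set $V$ and weights $\omega$ in $\mathbb Z_q$, and $N=N_q(H)$. The pair $(H,G)$ is a *counterexample* if $|V|=N$ and $G$ contains no divisible subdivision of $H$.

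A *zero path* is a path of weight $0$ with at least one edge. Its *cost* is its number of internal vertices. To *place* a vertex of $H$ is to choose its branch vertex, and to *route* an edge is to choose its zero path. New choices always avoid vertices used or reserved earlier.

A *$c$-edge*, *$c$-path* or *$c$-clique* has all edge weights equal to $c$. A $c$-clique is *primitive* if $c$ generates $\mathbb Z_q$, and *imprimitive* if $c$ is a nonzero non-generator. Multiplying $\omega$ by a unit preserves zero paths, so a given generator may be taken to be $1$. An edge is *bad* if its weight is not $1$. If all weights in a set lie in a subgroup of order $b$, results on $s_b$ apply to that set; here $s_1(H)=n$. We write $x\ll y$ to mean that $x$ is sufficiently small in terms of $y$ and the constants already fixed.

For distinct vertices put $\partial(w,x,y)=\omega(wx)+\omega(xy)-\omega(wy)$. Then
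$$\partial(w,x,y)+\partial(w,y,x)=2\omega(xy),\qquad \partial(w,x,y)-\partial(w,y,x)=2\omega(wx)-2\omega(wy).\tag{1}$$

**Definition 2.1** ([4]). Let $B\le\mathbb Z_q$. A set $W$ is *$B$-restricted* if $2\omega(xy)\in B$ and $\partial(x,y,z)\in B$ for all distinct $x,y,z\in W$. It is *restricted* if this holds for some proper subgroup $B$. It is *$k$-nearly restricted* if deleting at most $k$ vertices makes it restricted.

**Observation 2.2** (see [6, Section 2]).
1. If $w\notin W$ and $\partial(w,x,y)\in B$ for all distinct $x,y\in W$, then $W$ is $B$-restricted.
2. In a $B$-restricted set, every $u$–$v$ path has weight in $\omega(uv)+B$.
3. A $B$-restricted set splits into at most two *classes*, each spanning only weights in $B$. If $B$ has odd index, there is just one class.

*Proof.* Part 1 follows from (1) and $\partial(x,y,z)=\partial(w,x,y)+\partial(w,y,z)-\partial(w,x,z)$. Part 2 follows by induction on the length. For part 3, fix $w\in W$ and classify $x$ by $\omega(wx)+B$, putting $w$ in the class of $0$. The group $\mathbb Z_q/B$ has at most one element of order $2$, and $\omega(xy)\equiv\omega(wy)-\omega(wx)\pmod B$. ∎

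**Definition 2.3.** A *chain* $(X,R)$ is a vertex set $X$ with a *start* $a$ and an *end* $w$, together with a nonempty set $R$ of weights of $a$–$w$ paths in $X$. Its *excess* is $|X|-|R|$. It is a *$B$-connector* if $R$ is a coset of $B$, and a *full connector* if $R=\mathbb Z_q$.

A single vertex with $R=\{0\}$ is the *trivial chain*. We extend chains in two ways.

- **(T)** Add two vertices $x,y$. The new end is $y$, and $R$ becomes $R+\omega(wy)+\{0,\partial(w,x,y)\}$.
- **(F)** Add a $c$-path $x_0\dots x_j$ with all $\omega(wx_i)$ equal to some $\beta$. The new end is $x_0$, and $R$ becomes $R+\beta+\{0,c,\dots,jc\}$.

The *stabilizer* $\{g:R+g=R\}$ can only grow under these operations. Observation 2.2 gives the following.

**Observation 2.4.**
1. Let $K$ be the stabilizer of $R$, and let $U$ be disjoint from $X$. Either $U$ is $K$-restricted, or an extension (T) within $U$ increases $|R|$ by at least $|K|$.
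2. Let $X$ be a $B$-connector and $u,v\notin X$. If $X\cup\{u,v\}$ is $B$-restricted and $\omega(uv)\in B$, then $X$ *serves* $u,v$, meaning that it contains the interior of a zero $u$–$v$ path. In particular, a full connector serves every pair outside it.

The next two lemmas sharpen the count in the proof of Theorem 1.2(3).

**Lemma 2.5.** Let $W_0$ be $B_0$-restricted with $|W_0|\ge r(2|B_0|-1)$. There are subgroups $B_0\ge\dots\ge B_r$, sets $W_0\supseteq\dots\supseteq W_r$ and $B_i$-connectors $X_i\subseteq W_{i-1}\setminus W_i$ such that $|W_{i-1}\setminus W_i|\le2|B_{i-1}|-1$ and $X_i\cup W_i$ is $B_i$-restricted. Thus each $X_i$ serves all $u,v\in W_r$ with $\omega(uv)\in B_r$.

*Proof.* It suffices to treat $r=1$, which we do by induction on $|B_0|$. Extend a trivial chain in $W_0$ by (T) as long as $|R|$ increases, so that $|X|\le2|R|-1$. If the result is not a $B_0$-connector, its stabilizer $K$ is a proper subgroup of $B_0$. Then $W_0\setminus X$ is $K$-restricted and $|X|<2(|B_0|-|K|)$. Apply the induction hypothesis to $W_0\setminus X$. ∎

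**Lemma 2.6.** Every $B$-restricted set of at least $(2|B|-1)m+n$ vertices contains a divisible subdivision of $H$.

*Proof.* We may assume that $H$ is connected. Apply Lemma 2.5 with $r=m-n+1$, so that $|W_r|\ge2|B|(n-1)+1$. All weights lie in the subgroup $\{g:2g\in B\}$, of order at most $2|B|$. By Theorem 1.2(2), $W_r$ contains a divisible subdivision of a spanning tree of $H$. Any two of its branch vertices satisfy $\omega(uv)\in B_r$ by Observation 2.2(2). The connectors serve the other $r$ edges. ∎

**Definition 2.7.** A *$d$-hub* is a set $X$ of at most $d(q-1)+1$ vertices with the following property. For any distinct $v_1,\dots,v_d\notin X$, some $u\in X$ is joined to all the $v_i$ by zero paths that meet only at $u$ and have their interiors in $X$.

If $(H,G)$ is a counterexample and $s_q(H-x)=N_q(H-x)$ for a vertex $x$ of degree $d$, then $G$ has no $d$-hub. Indeed, we could otherwise embed $H-x$ outside the hub and then add $x$.

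**Lemma 2.8.** Every nonempty $G$ has a $0$-hub and a $1$-hub. Every primitive clique on $d(q-1)+1$ vertices is a $d$-hub.

*Proof.* A single vertex is a $0$-hub. As in [6], take a longest path with no zero subpath. Its partial sums are distinct, so it has at most $q$ vertices. Appending any other vertex $v$ creates a zero subpath ending at $v$, so the path is a $1$-hub.

Now let $X$ be a $1$-clique on $d(q-1)+1$ vertices. While some untreated $v_i$ has a nonzero edge to an unreserved $x\in X$, treat it by reserving $x$ and $q-2$ further vertices. Let $u$ be any vertex left unreserved. An untreated $v_i$ has $\omega(v_iu)=0$. For a treated $v_i$, its reserved vertices give $x$–$u$ paths of all nonzero weights. ∎

A *leg at $u$* is a full connector with start $u$ and at most $q$ vertices. It gives a zero path from $u$ to any vertex outside it. A *seed* $(Q,Y)$ consists of an imprimitive $c$-clique $Q$ with $|Q|\ge q/2$ and a disjoint triple $Y$ that is not $\langle c\rangle$-restricted, where each $y\in Y$ sends a single weight to all of $Q$.

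**Lemma 2.9.** If $U$ contains a seed $(Q,Y)$ and is not $q$-nearly restricted, then $U$ contains a leg at each $u\in Q$.

*Proof.* Let $b$ be the order of $c$, so $2\le b\le q/2$. By Observation 2.2(1), there are $x,y\in Y$ with $\partial(u,x,y)\notin\langle c\rangle$. From $u$, take between $0$ and $b-1$ steps along a fixed path in $Q$, and then go to $y$ directly or through $x$. This gives a chain on $b+2$ vertices in which $R$ consists of two cosets of $\langle c\rangle$. By Observation 2.4(1), at most $q/b-2$ extensions (T) make it full. It then has at most $b+2q/b-2\le q$ vertices. ∎

The next lemma uses a switching argument in the style of Sauer and Spencer [13].

**Lemma 2.10.** Let $F$ be a graph some of whose vertices are *fixed* at distinct vertices of $G$. Suppose that its other $p>30$ vertices, the *slots*, have degree at most $2$. Let $Y$ be a set of $p$ further vertices of $G$, and assume that:
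- each fixed vertex and each vertex of $Y$ has at most $p/10$ bad edges to $Y$;
- for each $y\in Y$, at most $p/2$ slots have a fixed neighbor joined to $y$ by a bad edge.

Then the slots can be filled bijectively from $Y$ so that no edge of $F$ at a slot is bad.

*Proof.* Choose a filling with the fewest bad edges, and suppose that a slot $\sigma$, filled by $y$, meets one. Exclude $\sigma$ and its neighbors. Exclude the at most $2p/10$ slots whose occupant has a bad edge to the occupant of a neighbor of $\sigma$. Exclude the at most $2p/10+p/2$ slots with a neighbor whose occupant has a bad edge to $y$. Some slot remains, and exchanging its occupant with $y$ reduces the number of bad edges. ∎

**Theorem 2.11** (Kneser [7]). If $A_1,\dots,A_h\subseteq\mathbb Z_q$ are nonempty and their sumset has stabilizer $K$, then $|A_1+\dots+A_h|\ge\sum_i|A_i+K|-(h-1)|K|$.

**Theorem 2.12** (Fox and Sudakov [5]). Let $F$ have $e$ edges and no isolated vertices. A graph with $M\ge100\varepsilon^{-3}e$ vertices and at least $\varepsilon M^2$ edges contains the graph obtained by subdividing each edge of $F$ once.

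The last tool is a multicolor form of an argument of Rödl [12].

**Lemma 2.13.** For all $r,t$ and $0<\varepsilon<1$ there is $\eta>0$ such that every set $U$ with $|U|\ge1/\eta$ spanning at most $r$ distinct weights satisfies one of the following.

(i) There are a weight $c$ and a set $W\subseteq U$ with $|W|\ge\eta|U|$ in which each vertex meets at most $\varepsilon|W|$ edges of weight other than $c$.

(ii) There are weights $c\ne c'$ such that every $\{c,c'\}$-weighting of $K_t$ has at least $\eta|U|^t$ labeled copies in $U$.

*Proof.* Apply the multicolor regularity lemma (see [8]), and then the theorems of Turán and Ramsey to the reduced graph. We obtain $s\ge\max\{t,100/\varepsilon^2\}$ disjoint sets of equal size $\Omega(|U|)$, any two of which form a sufficiently regular pair in every weight. Moreover, the set $S$ of weights of density at least $\varepsilon^2/(100r)$ is the same for all pairs.

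If $|S|\ge2$, the counting lemma gives (ii). If $S=\{c\}$, the union $W_0$ of the sets spans at most $\varepsilon^2|W_0|^2/100$ edges of other weights. Deleting the vertices that meet more than $\varepsilon|W_0|/2$ of these gives (i). ∎

## 3 For large $q$

We begin with an additive lemma, closely related to results of Olson [11].

**Lemma 3.1.** Let $R\subset\mathbb Z_q$ have trivial stabilizer, and let $D=\{g:|(R+g)\setminus R|\le1\}$. Either $D\subseteq\{0,\pm c\}$ for some $c$, or $D$ is a subgroup and $R$ is a union of $D$-cosets with one element added or removed.

*Proof.* Clearly $D=-D$. We first show that $g+h\in D$ for distinct nonzero $g,h\in D$. In the group ring put $f=\sum_{r\in R}\xi^r$, and write $(\xi^g-1)f=\xi^{a_g}-\xi^{b_g}$, and similarly for $h$. Then
$$(\xi^{g+h}-1)f=\xi^{a_g+h}+\xi^{a_h}-\xi^{b_g+h}-\xi^{b_h}.$$
If $g+h\notin D$, nothing cancels here. By symmetry, $\{a_g+h,a_h\}=\{a_h+g,a_g\}$, so $a_g=a_h$. Likewise $b_g=b_h$. Thus $R+g=R+h$, a contradiction.

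Suppose the first alternative fails. For nonzero $g\in D$ choose $h\in D\setminus\{0,\pm g\}$. Then $g+h$ and $2g+h$ lie in $D$, so $2g=(2g+h)-h\in D$ unless $2(g+h)=0$. Similarly, $2g\in D$ unless $2(g-h)=0$. If both exceptions occur, then $g+h=g-h=q/2$, and $2g=0$. Hence $D$ is a subgroup.

Summing over the cosets $Q$ of $D$ gives
$$\sum_Q|Q\cap R|\,|Q\setminus R|=\sum_{g\in D}|(R+g)\setminus R|\le|D|-1.$$
So exactly one coset is split by $R$, and one of its two parts is a singleton. ∎

For the rest of this section, let $q$ be sufficiently large and let $(H,G)$ be a counterexample with $n+m$ minimum. By Lemma 2.8, $H$ has minimum degree $d\ge2$. Thus $m\ge n\ge d+1\ge3$ and $d\le\sqrt{2m}$. By minimality,

$$G\text{ has no $d$-hub, and no full connector on at most $q-1$ vertices.}\tag{2}$$

A $c$-path with $2b$ edges is a zero path when $c$ has order $b$. Apply Theorem 2.12 to $H$ with each edge subdivided $b-1$ times. It shows that, for $c$ of order $b$,

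$$\text{every set of $M\ge100\varepsilon^{-3}bm$ vertices spans fewer than $\varepsilon M^2$ $c$-edges.}\tag{3}$$

**Lemma 3.2** (Completing a chain). Let $\ell\ge2^{20}m$ and $k=2+60q/\ell$. Let $W$ be $B$-restricted with $|W|\ge|B|+k+\ell$, and suppose it contains a chain of excess $e\le0$. Then $W$ contains a chain $(X,R)$ of excess at most $e+k$ such that either

(a) it is a $B$-connector, or

(b) for some $B'<B$, the set $W\setminus X$ is $B'$-restricted and $|R|\le|B|-|B'|+1$.

*Proof.* We extend the chain repeatedly. The set $R$ always lies in a coset of $B$. While the excess is at most $k$, the set $U=W\setminus X$ has at least $\ell$ vertices.

Suppose $|R|<|B|$. Let $w$ be the end of the chain, and let $S=\{\partial(w,x,y):x,y\in U,\ x\neq y\}$. Then $S\ne\{0\}$, since otherwise Observation 2.2 gives a $0$-clique on $n$ vertices. Define $D$ as in Lemma 3.1, and follow the first rule that applies.

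1. If $S\not\subseteq D$, use (T) to increase $|R|$ by at least $2$. The excess does not grow.

2. If $R$ has a stabilizer $K\ne0$, then $D=K$, because $(R+g)\setminus R$ is a union of $K$-cosets. Stop with (b) and $B'=K$.

3. If $|R|=1$, or if $D$ is a nonzero subgroup and $R$ is a union of $D$-cosets with one element removed, use (T) with a nonzero element of $S$. The excess grows by $1$. In the second case the stabilizer becomes nontrivial.

4. If $D$ is a nonzero subgroup and $R$ is a union of $D$-cosets with one element added, then $D<B$, since $|R|\ge2$. Stop with (b) and $B'=D$.

5. Otherwise $S\subseteq\{0,\pm c\}$ with $c\ne0$, by Lemma 3.1. By (1), $\omega(wx)$ takes at most $10$ values on $U$, so it is constant on a set of $M\ge\ell/10$ vertices. In this set $\omega(xy)=\partial(w,x,y)\in\{0,\pm c\}$, and by (3) fewer than $M^2/8$ edges have weight $0$. After changing the sign of $c$ if necessary, it spans at least $M^2/6$ $c$-edges. It therefore contains a $c$-path with at least $\ell/60$ edges.

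   Let $j$ be least such that $j\ge\ell/60$ or $R+\{0,c,\dots,jc\}$ is stabilized by $c$. Use (F) with this $j$. Then $|R|$ grows by at least $j$, so the excess grows by at most $1$.

Once the stabilizer is nontrivial, only rules 1 and 2 are used. Hence the excess grows at most once with $|R|=1$, at most once when the stabilizer becomes nontrivial, and at most $60q/\ell$ other times. Every extension increases $|R|$, so the process ends. ∎

**Lemma 3.3.** The set $V$ is not $q$-nearly restricted, and every chain in $G$ has excess at least $-202$.

*Proof.* Take $\ell=qm/10$, so that $k\le202$. Suppose that a set of at least $N-q$ vertices is $B$-restricted with $|B|\le q/2$. Repeatedly apply Lemma 3.2 to a trivial chain and delete the resulting chain. In case (b), replace $B$ by $B'$. Stop when $m$ connectors have been found.

Before each application, we have deleted at most $m-1$ connectors, each with at most $q/2+k$ vertices. By telescoping, the chains from case (b) have at most $q/2-|B|+(k+1)\log_2q$ vertices in total, where $B$ is the current group. The lemma therefore remains applicable, since
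$$0.6qm+km+(k+1)\log_2q\le(q-1)m-qm/3\le N-q.$$
At least $\ell\ge2n$ vertices remain at the end. Place $V(H)$ in one class of this set. By Observation 2.4(2), the connectors serve all edges, a contradiction.

Now suppose a chain has excess at most $-203$. Lemma 3.2 with $W=V$ and $B=\mathbb Z_q$ gives a chain on at most $q-1$ vertices. Case (a) contradicts (2), and case (b) contradicts the first assertion. ∎

**Lemma 3.4.** There are absolute constants $C_1$ and $0<\eta<1$ with the following property. Every $U\subseteq V$ with $|U|\ge C_1m$ contains a set $W$ with $|W|\ge\max\{\eta|U|,1000\}$ in which, for some generator $c$, each vertex meets at most $|W|/50$ edges of weight other than $c$.

*Proof.* Extend a trivial chain in $U$ by (T) as long as $|R|$ can be doubled. Eight steps would give excess $17-256$, so by Lemma 3.3 we stop with $|X|\le15$ and $|R|\le2^7$. Now $\partial(w,x,y)\in R-R$ for all distinct $x,y\in U\setminus X$. By (1), $U\setminus X$ spans at most $2^{29}$ distinct weights.

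Apply Lemma 2.13 to $U\setminus X$ with $t=304$ and $\varepsilon=1/50$. The weights named in either outcome occur on $\Omega(|U|^2)$ edges. By (3), their orders exceed $1000$ if $C_1$ is large.

Suppose (ii) holds. Choose vertices $x_0,\dots,x_{302},z$ such that the edges $x_ix_{i+1}$ have weight $c$ and all other edges between them have weight $c'$. For $i+j\le300$, follow $x_0\dots x_i$, take $j$ steps along $c'$-edges through unused vertices $x_s$, and go to $z$. These steps can be chosen greedily, since at least three such vertices are unused each time.

We obtain a chain on $304$ vertices in which $R$ is a translate of the $300$-fold sumset of $\{0,c,c'\}$. Let $K$ be its stabilizer. If $c\in K$, then $|R|>1000$. Otherwise $|\{0,c,c'\}+K|\ge|K|+2$, and Theorem 2.11 gives $|R|\ge601$. Both cases contradict Lemma 3.3.

So (i) holds. Choose $w\in W$ and, greedily, a $c$-path on $300$ of its $c$-neighbors. By (F), we get a chain with $|X|=301$ and $|R|=300$, where $R$ lies in a coset of $\langle c\rangle$. If $c$ is not a generator, then $V\setminus X$ is not $\langle c\rangle$-restricted, by Lemma 3.3. Then (T) doubles $|R|$ and gives excess $-297$, a contradiction. ∎

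**Proof of Theorem 1.4.** Apply Lemma 3.4 to $V$, and assume $c=1$. Put $L=d(q-1)+1$. We find a $d$-hub, contrary to (2).

**Case 1.** $|W|\ge2L$.

Choose $X\subseteq W$ of size $L$ spanning the fewest bad edges. By averaging, some vertex of $W\setminus X$ has at most $L/25$ bad edges to $X$. By the choice of $X$, the same holds for every vertex of $X$.

Let $v_1,\dots,v_d\notin X$. Call $v_i$ *heavy* if it has $0$-edges to at least half of $X$. Choose $u\in X$ with $0$-edges to at least half of the heavy vertices.

For each $i$ with $\omega(uv_i)\ne0$, choose a distinct $x_i\in X$ with $\omega(ux_i)=1$ such that $\omega(x_iv_i)=0$ exactly when $v_i$ is heavy. There are at least $L/2-L/25-1\ge d$ candidates. Let $k_i\in\{1,\dots,q\}$ satisfy $k_i\equiv-\omega(x_iv_i)$. Only heavy vertices have $k_i=q$, and at most half of them need a path. Hence $\sum k_i\le d(q-1)$.

Fix $u$ and the $x_i$. Let $F$ consist of $u$–$x_i$ paths of lengths $k_i$ meeting only at $u$, padded with isolated slots to $L$ vertices. There are $p\ge L/2$ slots, and at most $2d\le p/2$ have a fixed neighbor. Lemma 2.10 realizes these paths as $1$-paths in $X$. Thus $X$ is a $d$-hub.

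**Case 2.** $|W|<2L$.

Here $\eta(q-1)m\le4(q-1)\sqrt{2m}$, so $m\le32/\eta^2$ is bounded. Put $h=\lfloor\eta q/20\rfloor$. Then $|W|\ge20h$ and $q\ge20h$.

**Claim 3.1.** Every zero path has more than $q-h$ edges.

*Proof.* Otherwise use such a path for one edge of $H$, and place the other vertices arbitrarily. At least $(q-1)(m-1)+h$ vertices remain. Apply Lemma 3.2 to them $m-1$ times, with $B=\mathbb Z_q$ and $\ell=h/2$, deleting each chain found. This is possible because $m$ and $k$ are bounded and $h$ is large.

Case (b) would leave a restricted set of at least $\ell\ge C_1m$ vertices. By Lemma 3.4, it would contain a primitive triangle, on which $\partial$ is a generator. This is impossible. So we obtain $m-1$ full connectors and complete the subdivision, a contradiction. ∎

Choose $w_0\in W$ and a $1$-path $w_1\dots w_{h+1}$ among its $1$-neighbors. The set $F=\{w_0,\dots,w_{h+1}\}$ contains a $w_0$–$w_1$ $1$-path of each length in $I=\{1,\dots,h+1\}$.

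**Claim 3.2.** If a path $P$ starts at $w_1$, otherwise avoids $F$, and has $j$ edges with $1\le j\le3h$, then $\omega(P)\in\{1,\dots,j+h-1\}$.

*Proof.* Take a path $P'$ with $q-2h-1-j$ edges that starts at $w_0$ and otherwise avoids $F\cup P$. Let $A$ and $A'$ be the sets of weights of the initial segments of $P$ and $P'$, including the trivial ones. By Claim 3.1, we have $|A|=j+1$, $|A'|=q-2h-j$ and $0\notin A+I+A'$. Hence $|A+I|\le2h+j$, and $A$ may be viewed as a set of integers in $[0,q-h-2]$.

Let $g_1,\dots,g_j\ge1$ be the gaps between consecutive elements of $A$. Then $|A+I|=h+1+\sum\min\{g_s,h+1\}$, so the last sum is at most $j+h-1$. Thus no gap exceeds $h$, and $\max A=\sum g_s\le j+h-1$. ∎

By the cases $j=1,2$, every edge of $G-F$, and every edge from $w_1$ to $V\setminus F$, has weight in $[1-h,h]$. Regard these weights as integers. Since $q\ge20h$, induction on $j$ shows that Claim 3.2 also holds for the integer sum along $P$.

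Moreover, every path in $G-F$ that starts in $W$ and has one or two edges has positive integer weight. Otherwise we could prolong it at its start by a $1$-path in $W$ with at most $2h$ edges, and obtain a zero path contradicting Claim 3.1.

Suppose $G-F$ has $h$ disjoint edges $z_sz_s'$ of weight at least $2$. Choose distinct vertices $y_s\in W\setminus F$ outside these edges. The path
$$w_1z_1z_1'y_1z_2z_2'y_2\dots z_hz_h'$$
has $j=3h-1$ edges and weight at least $j+h$, contrary to Claim 3.2.

So deleting $F$ and a maximal matching of such edges leaves a set $Y$ of at least $N-3h\ge L$ vertices spanning only weights at most $1$. Take $w\in W\cap Y$. By positivity, $\omega(wz)=1$ and $\omega(zz')\ge0$ for all distinct $z,z'\in Y\setminus\{w\}$. By Claim 3.1, there is no $0$-edge. Hence $Y$ is a $1$-clique, and it contains a $d$-hub by Lemma 2.8. ∎

## 4 Proof of Theorems 1.5 and 1.3

We prove Theorem 1.5 by induction on $q$. Let $(H,G)$ be a counterexample in which $n/m$ is sufficiently small in terms of $q$ and all constants chosen below. Then $n$ is large and $(q-1)m\le N\le qm$. Put $t=q^4$. For $T\subseteq V(H)$, let $\operatorname{vol}(T)$ be its degree sum and $e(T)$ the number of edges inside it.

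The set $V$ is not $(m/2)$-nearly restricted. Otherwise some class would span only weights in a subgroup of order $b\le q/2$ and have at least $(N-m/2)/2\ge N_b(H)$ vertices, and induction would apply. Lemma 2.5 now gives:

$$\text{outside any $m/4$ vertices there is a full connector on fewer than $2q$ vertices.}\tag{4}$$

**Lemma 4.1.** There is $\eta_0>0$ such that every set $Y$ with $|Y|\ge n/\eta_0$ contains at least $\eta_0|Y|^t$ copies of $K_t$ of constant nonzero weight.

*Proof.* Apply Lemma 2.13 with $\varepsilon=1/(20qt^2)$. The assertion follows from (ii), and by a greedy count from (i) with $c\ne0$. In the remaining case, a random placement of $V(H)$ in $W$ has at most $2\varepsilon m$ nonzero edges on average. These can be routed using (4), a contradiction. ∎

Call $u,v$ *$(j,\eta)$-linked in $U$* if, for every set $Z$ of at most $\eta N$ vertices, some zero $u$–$v$ path of cost at most $j$ has its interior in $U\setminus Z$.

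**Lemma 4.2.** Let $\zeta\ll\delta$, and let $U$ contain fewer than $\zeta N^t$ imprimitive copies of $K_t$.
1. For each $v\in V$, all but at most $\delta^2N$ vertices of $U\setminus\{v\}$ are $(q-1,\zeta)$-linked to $v$ in $U$.
2. Suppose some vertices of $H$ are placed outside $U$. Let $E'$ be a set of edges, each with an unplaced end, such that $|U|\ge(q-1)|E'|+2\delta N$. Then the other vertices can be placed in $U$, and all but $\delta m$ edges of $E'$ routed through $U$.

*Proof.* If part 1 fails, at least $\delta^2N/q$ exceptional vertices send the same weight to $v$. By Lemma 4.1, they contain more than $\zeta N^t$ primitive copies of $K_t$. Some exceptional vertex $u$ lies in more than $\zeta N^{t-1}$ of them. So for any $Z$ with $|Z|\le\zeta N$, one of these copies contains $u$ and avoids $Z\setminus\{u\}$. If its weight is $c$, it gives $v$–$u$ paths of weight $\omega(vu)+jc$ with $j$ internal vertices, for each $0\le j\le q-1$. One of these is a zero path, a contradiction.

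For part 2, place the vertices one at a time, routing edges at cost at most $q-1$. The unused part $U'$ of $U$ always has at least $\delta N$ vertices. By part 1 and averaging, some $u\in U'$ is $(q-1,\zeta)$-linked in $U'$ to all but a $\delta$-fraction of the already placed $E'$-neighbors of the next vertex. Place that vertex at $u$ and route the corresponding edges greedily, using $qn\le\zeta N$. ∎

Call a pair $u,v\in U$ *$\eta$-rich in $U$* if it is $(q-2,\eta)$-linked in $U$ and, for every $Z$ with $|Z|\le\eta N$, each of $u,v$ has a leg in $U$ whose other vertices avoid $Z$.

**Lemma 4.3.** Let $\eta\ll\delta,\zeta$. If $U$ contains at least $\zeta N^t$ imprimitive copies of $K_t$ and is not $\delta N$-nearly restricted, then at least $\eta N^2$ pairs are $\eta$-rich in $U$.

*Proof.* At least $\zeta N^t/q$ of the copies have the same weight $c$. Take a maximal family of disjoint triples in $U$ that are not $\langle c\rangle$-restricted. It has at least $\delta N/4$ members, so each copy is disjoint from at least $\delta N/5$ of them. Since $t=q^4$, each such copy and triple contain a seed $(Q,Y)$ with $|Q|=q$. This gives at least $(\zeta\delta/5q)N^{q+1}$ distinct seeds.

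Suppose that for every $Z$ with $|Z|\le\eta N$, one of these seeds has $u,v\in Q$ and avoids $Z\setminus\{u,v\}$. Then $u,v$ is rich. Indeed, $Q$ contains a zero $u$–$v$ path of cost at most $q/2-1$, and Lemma 2.9 applied to $(Q-v,Y)$ and $(Q-u,Y)$ gives the legs.

A pair that is not rich therefore lies in the set $Q$ of at most $2\eta N^{q-1}$ seeds. Any pair does so for at most $N^{q-1}$ seeds. Hence there are at least $(\zeta\delta/5q-2\eta)N^2\ge\eta N^2$ rich pairs. ∎

We also note that for each constant $0<\theta<1$ there is $T\subseteq V(H)$ with
$$\operatorname{vol}(T)\le\theta m,\qquad e(T)\ge\theta^2m/100.\tag{5}$$
To see this, split $V(H)$ greedily into $\lceil8/\theta\rceil$ parts of volume at most $\theta m/2$, and take two parts whose union spans the most edges.

**Proof of Theorem 1.5.** Choose $\zeta\ll\gamma\ll\alpha\ll1/q$.

**Case 1.** $G$ contains at least $\zeta N^t$ imprimitive copies of $K_t$.

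Apply Lemma 4.3 to $V$, with $1/(2q)$ in place of $\delta$, to obtain $\eta$. Take $T$ as in (5) with $\theta\ll\eta$. Place $T$ at random among the vertices that lie in rich pairs. For some outcome, at least $\eta e(T)$ edges of $H[T]$ land on rich pairs. Route these at cost at most $q-2$. For every other edge meeting $T$, reserve a leg at one of its ends in $T$. Fewer than $\eta N$ vertices are involved, so these choices can be made greedily.

At least $(q-1)e(H-T)+\sigma N$ vertices remain unused, for a constant $\sigma>0$. Choose $\zeta'\ll\delta\ll\sigma$, and reserve $\lfloor\delta m\rfloor$ full connectors using (4).

Let $U$ denote the current unused set. While Lemma 4.3 applies to $U$ with parameters $\delta,\zeta'$, place an unplaced vertex of $H$ at a member of a rich pair of $U$. Reserve a leg there for each of its edges to unplaced vertices. If this places every vertex, we are done. Otherwise the unplaced vertices induce a graph $H'$, and
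$$|U|\ge(q-1)e(H')+\sigma N/2 .$$
If $U$ is $\delta N$-nearly restricted, it contains a divisible subdivision of $H'$ by Lemma 2.6. If not, Lemma 4.2(2) and the reserved connectors give one. The legs then route all remaining edges, a contradiction.

**Case 2.** Case 1 fails, and at least a $\gamma$-fraction of the $(q+2)$-sets are not primitive cliques.

Each such set contains a zero path of cost at most $q-2$. Suppose one does not. By the pigeonhole principle, each of its paths with $q$ edges has a zero subpath, and so is itself a zero path. Changing the last vertex of such a path shows that adjacent edges have equal weights. The common weight must have order $q$, a contradiction.

Choose $\zeta\ll\delta\ll\theta\ll\zeta_1\ll\delta_1\ll\gamma$. Let $p$ be the proportion of pairs that are $(q-2,\zeta_1)$-linked in $V$. For each other pair, fix a set $Z$ witnessing that it is not linked. A $(q+2)$-set containing a zero path of cost at most $q-2$ contains either a linked pair, or another pair together with a third vertex from its witness set. Hence
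$$\gamma\le(q+2)^2p+2(q+2)^3\zeta_1,\qquad\text{so}\qquad p\ge\frac{\gamma}{2(q+2)^2}.$$
By Lemma 4.2(1), all but a $2\delta_1^2$-fraction of the pairs are $(q-1,\zeta_1)$-linked in $V$.

Take $T$ as in (5) and place it at random. Route the edges of $H[T]$ greedily at cost at most $q-2$ or $q-1$ when their ends are linked accordingly, and at cost less than $2q$ by (4) otherwise. For some placement, the average cost is at most $q-1-p/2$.

Let $E'$ consist of the other edges of $H$. At least $(q-1)|E'|+pe(T)/2$ vertices remain unused. Reserve $\lfloor\delta m\rfloor$ full connectors by (4). Lemma 4.2(2) now completes the subdivision, a contradiction.

**Case 3.** More than a $(1-\gamma)$-fraction of the $(q+2)$-sets are primitive cliques.

The same proportion bound holds among the sets containing some fixed edge, whose weight we may take to be $1$. So at most $\gamma N^2$ edges are bad. Let $Z$ be the set of vertices meeting more than $\alpha N$ bad edges, and let $Y=V\setminus Z$. Then $|Z|\le\alpha^5m$.

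Let $\rho$ be the density of bad edges in $Y$. For $x\in V$, let $\rho_x$ be the proportion of bad edges among those from $x$ to $Y\setminus\{x\}$. Then $\rho_x\le2\alpha$ on $Y$, and $\rho_x\ge\alpha/2$ on $Z$.

Build $T\subseteq V(H)$ from the empty set as follows. While $\operatorname{vol}(T)<\alpha^{-2}|Z|$, add a vertex of degree at least $\alpha^{-2}$ having at most an $\alpha^2$-fraction of its neighbors in $T$. Such a vertex exists, since otherwise $\operatorname{vol}(T)\ge\alpha^2(2m-\alpha^{-2}n-\operatorname{vol}(T))\ge\alpha^2m$. At the end,
$$|T|\le|Z|,\qquad\alpha^{-2}|Z|\le\operatorname{vol}(T)\le\alpha m,\qquad e(T)\le\alpha^2\operatorname{vol}(T).$$

Place $T$ in $Z$. Choose distinct vertices of $Y$ uniformly at random to be the other branch vertices and $q-2$ *private* vertices for each edge of $H$. An edge not inside $T$ is *lucky* if its ends are joined by a zero path through its private vertices.

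Condition on one end of an edge being at $x$, the other end being outside $T$. The edge is then lucky with probability at least $\rho_x/(2q)$. Indeed, some weight $j\ne1$ has proportion at least $\rho_x/q$ at $x$. A $j$-edge followed by a suitable number of $1$-edges, at most $q-2$, is a zero path. Each of these further edges has weight $1$ with conditional probability at least $1-2\alpha$.

Call $z\in Z$ *heavy* if it has $0$-edges to at least $3/4$ of $Y$. Give each edge of $H$ a *price*:
- $q+2$ if it lies inside $T$;
- $q-2$ if it is lucky;
- $q$ if it joins a heavy vertex to $H-T$ and is not lucky;
- $q-1$ otherwise.

Let $\Sigma$ be $(q-1)m$ minus the total price. An edge from a heavy vertex to $H-T$ is lucky with probability at least $3/4$. Therefore
$$\mathbb E\Sigma\ge\frac{\alpha}{4q}\bigl(\operatorname{vol}(T)-2e(T)\bigr)-3e(T)+\frac{\rho}{2q}\bigl(m-\operatorname{vol}(T)\bigr)\ge|Z|+\frac{\rho m}{4q}.$$

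Let $Y^*$ consist of the non-branch vertices $y\in Y$ for which the vertices of $H-T$ joined to $y$ by bad edges have volume at least $m/4$. For such a $y$, the sum of $d_H(u)d_H(u')$ over ordered pairs of distinct vertices of this kind is at least $m^2/16-2mn\ge m^2/20$. Given that $y$ is not a branch vertex, this sum has expectation at most $(2m\rho_y)^2$. So $\Pr(y\in Y^*)\le80\rho_y^2\le160\alpha\rho_y$, and
$$\mathbb E|Y^*|\le160\alpha\rho N\le\frac{\rho m}{4q}.$$
Fix an outcome with $\Sigma\ge|Z|+|Y^*|$. Double counting also gives $|Y^*|\le8\alpha N$.

Raise the prices of lucky edges of $H-T$ to $q-1$, one at a time, as long as $\Sigma>|Z|+|Y^*|$. At most $|Z|+|Y^*|+3\operatorname{vol}(T)$ of them keep the price $q-2$. Let $E_0$ consist of these and all edges meeting $T$, so $|E_0|\le13\alpha N$.

We route each edge of $E_0$ at cost at most its price. Route the lucky ones first, through their private vertices. Only $O(q\alpha N)$ vertices are used in this stage. So any two vertices of $Y$ can be joined greedily by a $1$-path of any length from $2$ to $q+1$.

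For an unlucky edge $zv$ with $z\in Z$ and $v\in Y$, choose an unused $x\in Y$ with $\omega(xv)=1$ such that $\omega(zx)=0$ exactly when $z$ is heavy. Continue from $x$ to $v$ by a $1$-path whose length lies in $\{1,\dots,q\}$ and is congruent to $-\omega(zx)$. For an edge inside $T$, step from both ends into $Y$, and join the two new vertices by a $1$-path of suitable length at most $q+1$.

Since $\Sigma\ge|Z|+|Y^*|$, at least $p=(q-1)(m-|E_0|)\ge m/2$ vertices of $Y\setminus Y^*$ are still unused. Take exactly $p$ of them, and represent each remaining edge by a path with $q-1$ slots. We have $\alpha N\le p/10$, and the definition of $Y^*$ gives the second hypothesis of Lemma 2.10. That lemma routes all remaining edges as $1$-paths of length $q$, a contradiction. ∎

**Proof of Theorem 1.3.** Let $C=\max\{1,\max_{2\le q<q_0}qC_q\}$. Theorems 1.4 and 1.5 give equality when $qm\ge Cn$. When $qm<Cn$, Lemma 2.6 with $B=\mathbb Z_q$ gives $s_q(H)\le N_q(H)+qm$. ∎

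## 5 Proof of Theorem 1.6

By Theorem 1.4, it suffices to prove that, for each fixed $q$, equality holds for all sufficiently large subcubic graphs. The case $q=2$ is Theorem 1.2(1). For $q\ge3$, we prove this statement and Lemma 5.1 together by induction on $q$.

In both lemmas below, $H$ is subcubic without isolated vertices, and $m$ is sufficiently large in terms of $q$ and the stated parameter.

**Lemma 5.1.** For fixed $k\geq1$, every restricted set $W$ with $|W|\ge N-k$ contains a divisible subdivision of $H$.

*Proof.* Let $W$ be $B$-restricted with $b=|B|<q$. By Lemma 2.6, we may assume $q=2b$. Let $U_1,U_2$ be the classes, with $|U_1|\ge|U_2|$.

If $n-m\ge2k$, then $H$ has at least $2k$ tree components. The $k$ smallest form a forest $F$ with $N_b(F)\le N_q(F)-k\le|U_1|$. Embed $F$ in $N_b(F)$ vertices of $U_1$ by Theorem 1.2(2), and embed the rest of $H$ by Lemma 2.6. So assume $n-m<2k$.

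By induction, we may also assume $|U_1|<N_b(H)$. Then $|U_2|\ge bm-k\ge N_b(H)-3k$. Apply Lemma 2.5 to $U_2$ with $B_0=B$ and $r=2k$.

Suppose $B_r=B$. Delete $2k$ edges from $H$ to obtain $H^-$. Then
$$2N_b(H^-)=N+(n-m)-2k(q-2)\le N-k .$$
By induction, $U_1$ contains a divisible subdivision of $H^-$, and the connectors serve the deleted edges.

Suppose $B_r<B$. If $b\ge3$, apply the present lemma for the modulus $b$ to $W_r$. If $b=2$, then $U_2$ contains a $0$-clique on $n-O(1)$ vertices. Place $V(H)$ in $U_2$, with all but $O(1)$ vertices in this clique. Only $O(1)$ edges are nonzero. Apply Lemma 2.5 to the other vertices of $W$. It gives either $B$-connectors for these edges, or a $\{0\}$-restricted set of at least $3m-O(1)\ge2n$ vertices. In the latter case there is a $0$-clique on $n$ vertices. ∎

**Lemma 5.2.** For fixed $t$, if $|V|=N$ and $G$ has no $K_t$ of constant nonzero weight, then $G$ contains a divisible subdivision of $H$.

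*Proof.* Let $L$ be a large constant. A connected subcubic graph on more than $3L$ vertices splits into two connected parts of order at least $L$, by deleting a suitable edge of a spanning tree. So we can partition $V(H)$ into connected *pieces*, each being a component of order less than $L$ or having order between $L$ and $3L$. By Ramsey's theorem, pieces of total order $n'$ can be placed on disjoint $0$-cliques inside any set of $n'+O(1)$ vertices.

Let $n_1$ vertices lie in components of order at least $L$, and let $r$ edges join different pieces. Then
$$r\le\frac{n_1}2+\frac nL,\qquad m-r\ge n_1+\frac{n-n_1}2-\frac nL,$$
and hence $N-(2q-1)r\ge qn/2-2qn/L$.

If $q\ne4$, apply Lemma 2.5 to $V$ with this $r$. Since $q$ is odd or $q\ge6$, some class of $W_r$ has at least $1.4n$ vertices. Place all pieces in this class. The connectors serve the remaining edges.

If $q=4$, first place pieces of total order $n_0\in[n/1000,n/500]$ on $0$-cliques. Apply Lemma 2.5 to the other vertices, and let $j=\min\{r,3n_0\}$.

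If $B_j=\mathbb Z_4$, the first $j$ connectors are full, and they serve all edges leaving these first pieces. Some class of $W_r$ has at least $n-4n/L-n_0/2$ vertices, which is enough for the other pieces. The other connectors serve the edges between those.

If $B_j\ne\mathbb Z_4$, then $|W_r|\ge N-3r-13n_0\ge2.4n$. Discard the first placement, and place all pieces in one class of $W_r$. ∎

**Proof of Theorem 1.6.** Suppose $H$ is subcubic, $n$ is large, and $s_q(H)>N_q(H)$. Fix an independent set $I$ with $|I|\ge n/4$. Choose a minimal induced subgraph $H'$ containing $I$ for which there is a counterexample $(H',G')$. Some vertex of $H'$ lies outside $I$. If its degree is $d\le3$, then $G'$ has no $d$-hub.

Let $H^-$ be $H'$ without its isolated vertices. No set of $N_q(H^-)$ vertices of $G'$ contains a divisible subdivision of $H^-$. In particular, no such set is a clique of constant weight. As $G'$ has at least $n/4$ vertices, Ramsey's theorem shows that $H^-$ is large. Let $G$ be the subgraph induced by any $N_q(H^-)$ vertices of $G'$, and put $t=3q^{10}$.

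By Lemmas 5.2 and 2.8, $G$ contains an imprimitive $K_t$, say of weight $c$. By Lemma 5.1, $V$ is not $2t$-nearly restricted. So there are three disjoint triples outside this clique that are not $\langle c\rangle$-restricted. Some $3q$ vertices of the clique send identical weights to these nine vertices. We thus obtain three seeds meeting only in a vertex $u$.

Apply Lemma 2.9 to each seed in turn, avoiding the other seeds and the earlier legs except at $u$. This gives three legs meeting only in $u$. The vertex $u$ and $d$ of these legs form a $d$-hub of $G'$, a contradiction. ∎

## 6 Concluding remarks

We have shown that $s_q(H)=(q-1)m+n$ whenever $q$ or the average degree of $H$ exceeds an absolute constant, and also for all sufficiently large subcubic graphs. This does not answer the question of Hou and Wang in full. The remaining range is the following.

**Problem 6.1.** Is $s_q(H)=(q-1)m+n$ when $q<q_0$ and $m<C_qn$?

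Our constants come from the regularity lemma and are very large. In particular, the finitely many cases of Problem 1.1 left by Theorem 1.6 cannot be checked directly. It would be interesting to find a proof of Theorem 1.4 with a small explicit value of $q_0$.
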